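\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathsf P}
\newcommand{\Ph}{\widehat{\mathsf P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\avg}{avg}

\title{Testability of Incomplete Quartet Systems and a Query Dichotomy for Amalgamation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dense testing of constraint systems whose solutions are trees, orders, or members of any other amalgamation class of relational structures, and we prove a dichotomy. If the class has bounded VC-dimension, then satisfiability is testable with $\widetilde O(\varepsilon^{-2})$ non-adaptive queries at every arity, and the exponent is optimal. Otherwise, ternary constraints already require $\Omega(\varepsilon^{-3})$ queries. The first case occurs exactly when the class has $2^{o(n^2)}$ members on $n$ points. The upper bound also holds for distinguishing distance $\varepsilon$ from $(1+\eta)\varepsilon$, for every fixed $\eta>0$. It thus gives a tolerant tester for quartet systems with missing entries, and we prove a matching lower bound for that task. Without amalgamation the exponent is unbounded, but bounded VC-dimension still guarantees a polynomial bound. This yields a polynomial form of the Austin--Tao theorem in all arities for blow-up-closed classes of bounded VC-dimension.
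\end{abstract}

\section{Introduction}

A phylogenetic tree splits every four of its leaves into two pairs, and many reconstruction methods begin by estimating these quartet topologies. The estimates need not fit any tree. Lin~\cite{Lin26} showed that, when one topology is given for every four-set, $O(\varepsilon^{-1}\log(2/\varepsilon))$ queries distinguish tree-like inputs from $\varepsilon$-far ones. That tester reconstructs a tree on a sample, so it relies on every entry being present and accepts with certainty only when every entry is correct. Missing entries and tolerant testing were left as future work.

There is also a general question behind that result. Tree-likeness is a hereditary property of relational structures, and all such properties are testable~\cite{AustinTao10}. The general theorem gives no polynomial bound, and none holds even for triangle-freeness~\cite{Alon02}. Deciding which properties admit one is a central problem of the dense model~\cite{GS25}. What, then, makes trees easy to test?

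We show that two features suffice: there are few trees, and two trees that agree on their common leaves can be merged. For every class with these features, every system of local constraints is tolerantly testable with $\widetilde O(\varepsilon^{-2})$ queries. Among classes with the second feature, the first is also necessary.

\subsection{The Model and Testing Framework}

Fix a finite relational signature. A class $\K$ of finite structures is \emph{hereditary} if it is closed under isomorphisms and induced substructures. We assume that it has arbitrarily large members, and write $\K_n$ for the set of members on $[n]$. The \emph{type} $\tp(a)$ of a tuple $a$ records which entries are equal and which relations hold among the entries.

\begin{defn}[Amalgamation class]
A hereditary class $\K$ is an \emph{amalgamation class} if, whenever a possibly empty structure $A$ is embedded in $B_1,B_2\in\K$, there are embeddings of $B_1$ and $B_2$ into a member of $\K$ that agree on $A$. The amalgamation is \emph{disjoint} if the two images can always be chosen to meet only in the image of $A$.
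\end{defn}

\begin{defn}[VC-dimension]\label{def:vc}
The class $\K$ has \emph{unbounded VC-dimension} if there are $\ell\geq1$ and a set $\Phi$ of types of $2\ell$-tuples with the following property. For every square $0/1$ matrix $Z$, some member of $\K$ contains $\ell$-tuples $a_u,b_v$ such that $\tp(a_u,b_v)\in\Phi$ exactly when $Z_{uv}=1$. Otherwise $\K$ has \emph{bounded VC-dimension}.
\end{defn}

\begin{defn}[Constraint system]
Let $r\geq2$ and $k\geq1$, and let $X$ be an ordered set of $n\geq r$ variables. A \emph{system} $\Lambda$ of \emph{arity} $r$ and \emph{width} $k$ gives each $Y\in\binom Xr$ a list $\Lambda(Y)$ of types of $rk$-tuples. An \emph{assignment} is a map $f:X\to B^k$ with $B\in\K$. It \emph{violates} $Y=\{y_1<\dots<y_r\}$ if $\tp(f(y_1),\dots,f(y_r))\notin\Lambda(Y)$. The \emph{distance} $\dist(\Lambda)$ is the least fraction of $r$-sets violated by an assignment.
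\end{defn}

\begin{defn}[Tester]
A query submits an $r$-set $Y$ and receives $\Lambda(Y)$. An \emph{$(\varepsilon_1,\varepsilon_2)$-tester} accepts if $\dist(\Lambda)\leq\varepsilon_1$ and rejects if $\dist(\Lambda)\geq\varepsilon_2$, each with probability at least $2/3$. An \emph{$\varepsilon$-tester} is a $(0,\varepsilon)$-tester. It is \emph{one-sided} if it always accepts at distance zero.
\end{defn}

Implied constants may depend on $\K,r,k$, but not on $n$. Lower bounds apply to adaptive two-sided testers, for small $\varepsilon$ and sufficiently large $n$.

\paragraph{Quartet systems}
Represent an unrooted binary tree by the relation $ab\mid cd$ on its leaves. This relation determines the tree. If two trees agree on their common leaves, the remaining subtrees of both can be attached to the common restriction. Trees therefore form a disjoint amalgamation class, with $|\K_n|=(2n-5)!!$ for $n\geq3$.

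A \emph{list quartet system} allows a nonempty set of topologies on each four-set, and a list of size three is a missing entry. We call the system \emph{incomplete} if all lists have size one or three, and \emph{full} if all have size one. A leaf assigned to several taxa can be replaced by a subtree on those taxa without creating a violation. Hence $\dist(\Lambda)$ is the least fraction of lists violated by a tree with leaf set $X$.

\paragraph{Other examples}
Rooted binary trees give triplet consistency and the other phylogeny constraints of~\cite{BJP17}. Linear orders give acyclicity, betweenness and all other ordering constraints. At width two they also give the interval graph recognition and sandwich problems.

\subsection{Our Contributions}

\begin{thm}[Dichotomy]\label{thm:main}
Let $\K$ be an amalgamation class.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\K$ has bounded VC-dimension, then for every arity and width there is a non-adaptive one-sided $\varepsilon$-tester with $O(\varepsilon^{-2}\log^5(2/\varepsilon))$ queries. For every arity and every width $k\geq4$, each $\varepsilon$-tester makes $\Omega(\varepsilon^{-2})$ queries.
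\item If $\K$ has unbounded VC-dimension, then there is a width at which, for every arity $r\geq3$, each $\varepsilon$-tester makes $\Omega(\varepsilon^{-3})$ queries.
\end{enumerate}
Case (a) holds if and only if $|\K_n|=2^{o(n^2)}$.
\end{thm}

The theorem combines Lemma~\ref{lem:types} with Theorems~\ref{thm:tester} and~\ref{thm:lower}. We also obtain the following results.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Tolerant testing with missing entries.} For every fixed $\eta>0$, the upper bound in (a) holds for $(\varepsilon,(1+\eta)\varepsilon)$-testers. For incomplete quartet systems and small fixed $\eta$, the exponent $2$ is optimal. It is also optimal for ordinary testing of list quartet systems (Theorem~\ref{thm:quartet-lb}).
\item \emph{Testing from reconstruction.} In case (a) with disjoint amalgamation, membership is testable at the cost of reconstructing a member on $\widetilde O(1/\varepsilon)$ points (Corollary~\ref{cor:learn}). Up to logarithmic factors, the adaptive query bound of~\cite{Lin26} is a special case.
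\item \emph{Polynomial hereditary testing.} Over every hereditary class of bounded VC-dimension, the distance of a system can be estimated with polynomially many queries (Theorem~\ref{thm:poly}). This gives polynomial testers for membership (Corollary~\ref{cor:AT}). No fixed exponent works for all these classes (Proposition~\ref{prop:need}).
\end{enumerate}

\paragraph{Remark}
Part (b) concerns constraint systems over $\K$. Membership in $\K$ can still be trivial, as it is for the class of all graphs. Also, we count only queries. Compatibility of incomplete quartet systems is NP-complete~\cite{Steel92}, so running time polynomial in $1/\varepsilon$ is not to be expected.

\begin{table}[ht]
\centering\small
\caption{Query bounds at constant error probability. Tolerant testing here means separating $\varepsilon$ from $(1+\eta)\varepsilon$ for a small fixed $\eta$.}
\smallskip
\begin{tabular}{@{}llll@{}}
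\toprule
Result & Input & Task & Bound\\
\midrule
Lin~\cite{Lin26} & full quartet system & adaptive testing & $\widetilde O(\varepsilon^{-1})$\\
Lin~\cite{Lin26} & full quartet system & non-adaptive testing & $O(\varepsilon^{-4})$\\
Austin--Tao~\cite{AustinTao10} & structure & hereditary membership & qualitative\\
\textbf{Theorems~\ref{thm:tester}, \ref{thm:quartet-lb}} & incomplete quartet system & tolerant testing & $\widetilde\Theta(\varepsilon^{-2})$\\
\textbf{Theorem~\ref{thm:main}(a)} & system; amalgamation, bounded VC & testing & $\widetilde\Theta(\varepsilon^{-2})$\\
\textbf{Theorem~\ref{thm:poly}} & system; bounded VC & tolerant testing & $\varepsilon^{-O(1)}$\\
\textbf{Theorem~\ref{thm:lower}(b)} & system; unbounded VC & testing & $\Omega(\varepsilon^{-3})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Testing quartet systems}
Chang, Lin and Rossmanith~\cite{CLR11} tested full systems with $O(n^3/\varepsilon)$ queries, and Lin~\cite{Lin26} removed the dependence on $n$. Arvanitakis et al.~\cite{ACLM26} approximately learn a tree from $\Theta(n)$ noisy random quartets. Alon, Snir and Yuster~\cite{ASY14} constructed dense incomplete systems that are highly incompatible although all their small subsystems are compatible. Corollary~\ref{cor:quartets} bounds how dense such examples can be.

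\paragraph{Finite alphabets}
Satisfiability of dense systems over a finite alphabet was shown to be testable by Alon and Shapira~\cite{AS03}. Sohler~\cite{Sohler12} and Blais and Seth~\cite{BS24} reduced the sample to $\widetilde O(1/\varepsilon)$ variables, the latter with linear dependence on the alphabet size. Additive estimation was studied in~\cite{ADKK03,MS08}. Bei and Wu~\cite{BW26} recently obtained the optimal sample size $O(\varepsilon^{-2})$ for fixed alphabets, and Bernasconi et al.~\cite{BCCFM26} obtained polylogarithmic dependence on the alphabet size. Our domains are infinite, and we assume no discretization of them. The idea of extending a sampled solution greedily comes from Mathieu and Schudy~\cite{MS08}. We analyze one extension step by the chaining method of empirical process theory.

\paragraph{Hereditary property testing}
Bounded VC-dimension was used to obtain polynomial testers for bipartite graphs by Alon, Fischer and Newman~\cite{AFN07}, and for graphs with a blow-up condition by Gishboliner and Shapira~\cite{GS17}. Fox, Pach and Suk~\cite{FPS16} tested hypergraphs under the promise that the input is semi-algebraic. Section~\ref{sec:her} treats all arities, allows missing entries and makes no promise about the input. It combines the packing argument of~\cite{FPS19} with the idea of Fiat and Ron~\cite{FR21} of covering a property by partition properties.

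\paragraph{Lower bounds}
For bipartiteness, Bogdanov and Trevisan~\cite{BT04} proved lower bounds of $\Omega(\varepsilon^{-2})$ non-adaptive and $\Omega(\varepsilon^{-3/2})$ adaptive queries. Our constructions start from the locally independent linear equations that Bogdanov, Obata and Trevisan~\cite{BOT02} used in the bounded-degree model. The quadratic bounds are direct adaptations of their method.

\paragraph{Organization}
Section~\ref{sec:pre} counts types and proves two sampling inequalities. Section~\ref{sec:tester} analyzes the main tester. Section~\ref{sec:her} treats membership and general hereditary classes. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

Let $M$ be a finite or infinite structure, and let $D=M^k$ be its set of values. For $a\in D^j$ put
\[
\Ext_M(a)=\{\tp(a,b):b\in D\}.
\]
This set determines $\tp(a)$. It also determines $\Ext_M(a')$ for each subsequence $a'$ of $a$.

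\begin{defn}[Tame structure]
For $d\geq1$, the structure $M$ is \emph{$d$-tame} at width $k$ if, for every $j\geq1$,
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $|\Ext_M(a)|\leq(2j)^d$ for all $a\in D^j$, and
\item there are at most $(2j)^{dj}$ distinct sets $\Ext_M(a)$ with $a\in D^j$.
\end{enumerate}
\end{defn}

For example, every structure with $|D|\leq2^d$ is $d$-tame.

We use Fra\"iss\'e's theorem~\cite{Hodges93} in the following form. Every amalgamation class consists, up to isomorphism, of the finite substructures of a countable structure in which any two tuples of the same type are related by an automorphism. This structure is the \emph{limit} of the class. The next lemma collects standard counting facts.

\begin{lem}[Counting types]\label{lem:types}
Let $\K$ be hereditary and fix $k$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $|\K_n|=2^{o(n^2)}$, then $\K$ has bounded VC-dimension.
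\item If $\K$ has bounded VC-dimension, then its members satisfy (T1) with a common $d$.
\item If $\K$ is moreover an amalgamation class, then its limit is $d$-tame for some $d$, and $|\K_n|=n^{O(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Unbounded VC-dimension gives at least $2^{m^2}$ types of $2\ell m$-tuples. Each is specified by a member of $\K_n$, for some $n\leq2\ell m$, and a map $[2\ell m]\to[n]$. Hence $\max_{n\leq2\ell m}|\K_n|\geq2^{m^2-O(m\log m)}$.

(b) Given $a$, the type of $(a,b)$ is determined by the sets $\{y:\varphi(b;y)\}$. Here $\varphi$ ranges over finitely many atomic formulas, and $y$ ranges over the $(2j)^{O(1)}$ tuples of the appropriate length formed from entries of $a$. For each $\varphi$, these sets have VC-dimension bounded uniformly over $\K$. Otherwise $\varphi$ would realize every matrix, and padding the tuples to equal length would give Definition~\ref{def:vc}. The Sauer--Shelah lemma~\cite{Sauer72} now gives (T1).

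(c) The limit satisfies (T1) because its finite substructures do. In the limit, $\Ext_M(a)$ depends only on $\tp(a)$. Each type of a sequence in $D^j$ therefore extends to at most $(2j)^d$ types of sequences in $D^{j+1}$. After enlarging $d$, induction bounds the number of types on $D^j$ by $(2j)^{dj}$. This gives (T2) and the bound on $|\K_n|$.
\end{proof}

The next two lemmas use standard methods. See~\cite{BLM13} for the Chernoff, Efron--Stein and bounded-differences inequalities.

\begin{lem}[Empirical minima]\label{lem:min}
Let $\mathcal G$ be a family of at most $N$ functions from a probability space to $[0,1]$. Let $\mu$ be their least mean, and let $\mu_j$ be their least empirical mean on $j$ independent points. Then $\E\mu_j\leq\mu$ and
\[
\E(\mu_j-\mu)^2\leq(3+2\ln N)\,\mu/j.
\]
\end{lem}
\begin{proof}
The empirical mean of a function of mean $\mu$ is at least $\mu_j$ and has variance at most $\mu/j$. Hence $\E\mu_j\leq\mu$ and $\E(\mu_j-\mu)_+^2\leq\mu/j$. This also settles the case $\mu=0$.

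Let $0<u\leq\mu$. By the Chernoff bound, a function of mean $p\geq\mu$ has empirical mean at most $\mu-u$ with probability at most
\[
\exp\bigl(-j(p-\mu+u)^2/(2p)\bigr)\leq\exp\bigl(-ju^2/(2\mu)\bigr).
\]
The inequality holds because $(p-c)^2/p$ increases in $p$ for $p\geq c\geq0$. A union bound gives
\[
\E(\mu-\mu_j)_+^2\leq\int_0^\infty\min\{1,Ne^{-jz/(2\mu)}\}\,dz=2(1+\ln N)\mu/j.\qedhere
\]
\end{proof}

\begin{lem}[Selecting a function from the sample]\label{lem:select}
Let $x_1,\dots,x_p$ be independent and uniform in $X$. Write $\Pm$ for the average over $X$ and $\Ph$ for the average over the sample. Let $\psi$ be chosen, in any way depending on the sample, from a fixed family of at most $N$ real functions on $X$. For every $\lambda>0$,
\[
\E(\Pm\psi-\Ph\psi)\leq\lambda\,\E(\Pm\psi^2+\Ph\psi^2)+\frac{\ln N}{\lambda p}.
\]
\end{lem}
\begin{proof}
Draw an independent second sample $y_1,\dots,y_p$. For a fixed $\psi$, the differences $\xi_i=\psi(y_i)-\psi(x_i)$ are independent and symmetric. Since $\cosh u\leq e^{u^2/2}$, we have $\E\exp\sum_i(\lambda\xi_i-\lambda^2\xi_i^2/2)\leq1$. Summing over the family and applying Jensen's inequality gives
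\[
\E\max_\psi\sum_i(\lambda\xi_i-\lambda^2\xi_i^2/2)\leq\ln N.
\]
Substitute the selected function, use $\xi_i^2\leq2\psi(y_i)^2+2\psi(x_i)^2$, and divide by $\lambda p$.
\end{proof}

\section{A Tester with Quadratic Dependence on the Inverse Distance}\label{sec:tester}

The tester samples variables, samples constraints among them, and solves the resulting small system. The difficulty is to show that a good solution on the sample implies a good solution on all of $X$. We compare samples of consecutive sizes. Given an optimal solution on $s$ random variables, we show that a new variable can be inserted at almost the average cost of an old one. The losses are summable in $s$, so the sampled optimum is close to its limit, which is the true optimum.

\begin{thm}[Tolerant non-adaptive tester]\label{thm:tester}
Let $\K$ be an amalgamation class of bounded VC-dimension, and fix $r,k$. For $0\leq\varepsilon_1<\varepsilon_2\leq1$, put $\gamma=\sqrt{\varepsilon_2}-\sqrt{\varepsilon_1}$. There is a non-adaptive $(\varepsilon_1,\varepsilon_2)$-tester that makes
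\[
O\bigl(\gamma^{-4}\log^5(2/\gamma)\bigr)
\]
queries among $O(\gamma^{-2}\log^4(2/\gamma))$ variables. It is one-sided when $\varepsilon_1=0$.
\end{thm}

\subsection{The tester}

Fix a $d$-tame structure $M$, and let $\dist_M(\Lambda)$ be the distance over assignments $X\to D=M^k$. If $M$ is the limit of $\K$, this equals $\dist(\Lambda)$.

For pairs $z_i=(x_i,a_i)\in X\times D$, let $g(z_1,\dots,z_r)=1$ if the $x_i$ are distinct and the values $a_i$ violate their list. Otherwise let $g=0$. The function $g$ is symmetric, and depends on the values only through their joint type. For an index set $I$, write $z_I=(z_i)_{i\in I}$. Put
\[
\theta=\frac{n(n-1)\cdots(n-r+1)}{n^r}\geq\frac{r!}{r^r},
\qquad \omega=\theta\dist_M(\Lambda).
\]
For independent uniform variables $x_1,x_2,\ldots\in X$, define
\[
V_s=\min_{a\in D^s}\ \avg_{I\in\binom{[s]}r}g(z_I),\qquad v_s=\E V_s.
\]
A variable drawn twice may receive two values here. Restricting an optimal assignment to the sample shows that $v_s\leq\omega$.

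\paragraph{Algorithm $\texttt{SparseFit}(\Lambda,t,q)$:}
\begin{enumerate}[leftmargin=*]
\item Draw $x_1,\dots,x_t$ independently and uniformly from $X$.
\item Draw $q$ independent uniform sets $I\in\binom{[t]}r$. For each one whose variables are distinct, query the list of those variables.
\item Compute the minimum $\widehat V$, over $a\in D^t$, of the average of $g(z_I)$ on these $q$ sets.
\item Accept exactly when $\sqrt{\widehat V/\theta}\leq(\sqrt{\varepsilon_1}+\sqrt{\varepsilon_2})/2$.
\end{enumerate}
Step~3 ranges over at most $(2t)^{dt}$ types, by (T2).

\subsection{Inserting one variable}

For each sample $x_1,\dots,x_s$, fix a sequence $a\in D^s$ attaining $V_s$. The \emph{insertion cost} of $y\in X$ is
\[
\phi(y)=\min_{b\in D}\ \avg_{I\in\binom{[s]}{r-1}}g(z_I,(y,b)).
\]
Let $w_s=\E\,\Pm\phi$ be the expected insertion cost of a fresh variable.

\begin{lem}[Cost of an insertion]\label{lem:insert}
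There is a constant $C\geq1$, depending only on $r$, such that for $s\geq4r$,
\[
\sqrt{w_s}\leq\sqrt{v_s}+\beta_s,\qquad\text{where }\beta_s=Cd\,\frac{\ln^2s}{\sqrt s}.
\]
\end{lem}

The solution $a$ has been fitted to the old variables, and there are too many solutions for a union bound. We therefore approximate $\phi$ using $j$ random constraints, for $j=1,2,4,\dots$. Doubling $j$ changes the approximation by a function with second moment of order $1/j$, drawn from a family of size $\exp(\widetilde O(j))$. These two factors cancel at every scale.

\begin{proof}
Write $v=v_s$, $w=w_s$ and $h=3+2d\ln(2s)$. Let $J$ be the largest power of two not exceeding $s/(2r)$. Independently of the sample, draw independent uniform $(r-1)$-subsets $I_1,\dots,I_J$ of $[s]$. Let $T$ be the set of indices in none of them, so $|T|\geq s/2$. In this proof, $\Ph$ is the average over $(x_i)_{i\in T}$. For $j=1,2,4,\dots,J$, define
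\[
\phi_j(y)=\min_{b\in D}\frac1j\sum_{l=1}^jg(z_{I_l},(y,b)).
\]
Put $\Delta_1=\phi_1$ and $\Delta_j=\phi_j-\phi_{j/2}$ for $j\geq2$, so that $\phi_J=\sum_j\Delta_j$.

\emph{Step 1: the cost of old variables.}
If $i$ is uniform in $T$, then by symmetry $I_l\cup\{i\}$ is a uniform $r$-subset of $[s]$, independent of the sample. Choosing $b=a_i$ for the variable $x_i$ gives
\begin{equation}\label{eq:old}
\E\,\Ph\phi_j\leq v\qquad\text{for every }j.
\end{equation}

\emph{Step 2: second moments.}
Fix the sample and $y$. By (T1), there are at most $(2s)^d$ distinct functions $I\mapsto g(z_I,(y,b))$. Applying Lemma~\ref{lem:min} and averaging gives
\begin{equation}\label{eq:fresh}
\E\,\Pm(\phi_j-\phi)^2\leq hw/j.
\end{equation}
For $i\in[s]$, let $\mu^{(i)}$ be the minimum over $b$ of the average of $g(z_I,(x_i,b))$ over the $(r-1)$-subsets of $[s]\setminus\{i\}$. The choice $b=a_i$ shows that $\avg_i\mu^{(i)}\leq V_s$. Given the sample and the event $i\in T$, the sets $I_l$ are independent uniform $(r-1)$-subsets of $[s]\setminus\{i\}$. Lemma~\ref{lem:min} bounds the conditional expectation of $(\phi_j(x_i)-\mu^{(i)})^2$ by $h\mu^{(i)}/j$. Since $|T|\geq s/2$,
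\begin{equation}\label{eq:seen}
\E\avg_{i\in T}\bigl(\phi_j(x_i)-\mu^{(i)}\bigr)^2\leq2hv/j.
\end{equation}
Using \eqref{eq:fresh} and \eqref{eq:seen} at both $j$ and $j/2$, we obtain
\begin{equation}\label{eq:second}
\E(\Pm\Delta_j^2+\Ph\Delta_j^2)\leq12h(v+w)/j
\end{equation}
for $j\geq2$. This also holds for $j=1$, because $\phi_1^2=\phi_1$, $\E\,\Pm\phi_1\leq w$ by Lemma~\ref{lem:min}, and $\E\,\Ph\phi_1\leq v$ by \eqref{eq:old}.

\emph{Step 3: one scale.}
Condition on $I_1,\dots,I_J$ and on the $x_i$ with $i\notin T$. The $x_i$ with $i\in T$ remain independent and uniform. Let $a'$ be the sequence of $(r-1)j$ values indexed by $I_1,\dots,I_j$. Under the conditioning, the functions $\phi_1,\dots,\phi_j$ are determined by $\Ext_M(a')$. By (T2), $\Delta_j$ therefore lies in a fixed family of at most $e^{rjh}$ functions. Apply Lemma~\ref{lem:select}, remove the conditioning and use \eqref{eq:second}. For every $\lambda>0$,
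\[
\E(\Pm\Delta_j-\Ph\Delta_j)\leq\frac{12\lambda h(v+w)}j+\frac{2rjh}{\lambda s}.
\]
The infimum of the right side over $\lambda$ is at most $10h\sqrt{r(v+w)/s}$.

\emph{Step 4: all scales.}
There are at most $\log_2s$ scales. Also $J>s/(4r)$, so \eqref{eq:fresh} gives $w-\E\,\Pm\phi_J\leq2\sqrt{rhw/s}$. Together with \eqref{eq:old}, these bounds yield
\[
w-v\leq12h\log_2s\,\sqrt{r(v+w)/s}\leq\beta_s(\sqrt w+\sqrt v)
\]
for a suitable $C$. If $v+w>0$, divide by $\sqrt w+\sqrt v$. Otherwise there is nothing to prove.
\end{proof}

\subsection{From a sample to the whole system}

\begin{thm}[Sampling theorem]\label{thm:sample}
If $M$ is $d$-tame and $t>4r$, then
\[
\E\bigl(\sqrt{V_t}-\sqrt\omega\bigr)^2=O\bigl(d^2\ln^4t\,/\,t\bigr),
\]
where the implied constant depends only on $r$.
\end{thm}
\begin{proof}
We first check that $v_s\to\omega$, with $X$ fixed. Almost surely, each variable occurs $(1+o(1))s/n$ times among $x_1,\dots,x_s$. Give each variable, independently, the value $a_i$ of a uniformly chosen occurrence. The expected average of $g$ over $X^r$ under this assignment is $V_s+o(1)$, and it is at least $\omega$. Thus $\liminf V_s\geq\omega$ almost surely. Fatou's lemma and $v_s\leq\omega$ give the claim.

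Inserting $x_{s+1}$ into the optimal solution on $x_1,\dots,x_s$ shows that
\[
\binom{s+1}rV_{s+1}\leq\binom srV_s+\binom s{r-1}\phi(x_{s+1}).
\]
Taking expectations and using Lemma~\ref{lem:insert},
\[
v_{s+1}-v_s\leq\frac r{s+1}(w_s-v_s)\leq\frac rs\bigl(2\beta_s\sqrt\omega+\beta_s^2\bigr).
\]
We have $\sum_{s\geq t}\beta_s/s=O(\beta_t)$ and $\sum_{s\geq t}\beta_s^2/s=O(\beta_t^2)$. Summing over $s\geq t$ gives
\begin{equation}\label{eq:bias}
0\leq\omega-v_t=O(\beta_t\sqrt\omega+\beta_t^2).
\end{equation}

Next let $S=\binom trV_t$, and let $S_i$ be the least number of violations after the index $i$ is deleted. Then $S-S_i$ lies between $0$ and $\binom{t-1}{r-1}$ times an insertion cost. That cost lies in $[0,1]$ and has mean $w_{t-1}$. The Efron--Stein inequality $\operatorname{Var}S\leq\sum_i\E(S-S_i)^2$ gives
\begin{equation}\label{eq:var}
\operatorname{Var}V_t\leq r^2w_{t-1}/t=O\bigl((\omega+\beta_t^2)/t\bigr).
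\end{equation}
If $\omega\leq\beta_t^2$, then $\E(\sqrt{V_t}-\sqrt\omega)^2\leq v_t+\omega\leq2\beta_t^2$. Otherwise this expectation is at most $\E(V_t-\omega)^2/\omega$, which is $O(\beta_t^2)$ by \eqref{eq:bias} and \eqref{eq:var}.
\end{proof}

\subsection{Correctness, query complexity, and quartets}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
Let $M$ be the limit of $\K$. It is $d$-tame by Lemma~\ref{lem:types}. Given $x_1,\dots,x_t$, apply Lemma~\ref{lem:min} to the at most $(2t)^{dt}$ functions $I\mapsto g(z_I)$. If $V_t>0$, then $(\sqrt{\widehat V}-\sqrt{V_t})^2\leq(\widehat V-V_t)^2/V_t$. If $V_t=0$, then $\widehat V=0$. Together with Theorem~\ref{thm:sample}, this gives
\[
\E\bigl(\sqrt{\widehat V}-\sqrt\omega\bigr)^2=O\Bigl(\frac{\ln^4t}t+\frac{t\ln t}q\Bigr).
\]
Choose $t=O(\gamma^{-2}\log^4(2/\gamma))$ and then $q=O(\gamma^{-2}t\log t)$ so that the right side is at most $\theta\gamma^2/12$. A wrong answer requires $|\sqrt{\widehat V}-\sqrt\omega|\geq\sqrt\theta\,\gamma/2$. By Markov's inequality, this has probability at most $1/3$. If $\dist(\Lambda)=0$, then $\widehat V=0$ and the tester accepts.
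\end{proof}

A majority vote over $O(\log(1/\delta))$ runs lowers the error probability to $\delta$.

\begin{cor}[Quartets]\label{cor:quartets}
For $0<\eta\leq1$, list quartet systems have a non-adaptive $(\varepsilon,(1+\eta)\varepsilon)$-tester with $\widetilde O(\eta^{-4}\varepsilon^{-2})$ queries. Moreover, if the lists on every set of at most $t\geq4$ taxa are satisfied by some tree, then one tree satisfies all but $O(n^4\log^4t/t)$ lists.
\end{cor}
\begin{proof}
For the first statement, $\gamma^2=\Theta(\eta^2\varepsilon)$. For the second, we may assume $t>16$. Then $V_t=0$ always, and Theorem~\ref{thm:sample} bounds $\omega$.
\end{proof}

\section{Polynomial Bounds for Hereditary Testing}\label{sec:her}

\subsection{Membership and reconstruction}

Let $H$ be a structure on $X$, and let $r\geq2$ bound the arities in the signature. In the \emph{membership problem}, a query reveals the structure induced on an $r$-set. As in~\cite{AustinTao10}, $\dist(H,\K)$ is the least fraction of $r$-sets on which $H$ differs from a member of $\K$ on $X$. Let $\Lambda_H$ be the system of width one that allows each $r$-set only its type in $H$.

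A \emph{blow-up} of $B$ is a structure with a surjection onto $B$ that is an embedding on every set on which it is injective. Let $\K^*$ consist of those $B$ that, for every $s$, have a blow-up in $\K$ with all fibers of size at least $s$. This is a hereditary subclass of $\K$. We call $\K$ \emph{blow-up-closed} if $\K^*=\K$. Disjoint amalgamation implies this, since a point $b$ can be duplicated by amalgamating two copies of $B$ over $B-b$.

An assignment into a member of $\K^*$ lifts to an injective assignment into a blow-up, and the lift preserves every satisfied constraint of $\Lambda_H$. Hence
\begin{equation}\label{eq:lift}
\dist(H,\K)\leq\dist_{\K^*}(\Lambda_H),
\end{equation}
where the subscript names the class used for assignments. Equality holds if $\K$ is blow-up-closed.

\begin{cor}[Reconstruct and verify on a sample]\label{cor:learn}
Let $\K$ be a disjoint amalgamation class of bounded VC-dimension. Suppose that members on at most $t$ points can be reconstructed deterministically with $L(t)$ queries. Then membership has a one-sided $\varepsilon$-tester with $L(t)+O(1/\varepsilon)$ queries, where $t=O(\varepsilon^{-1}\log^4(2/\varepsilon))$.
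\end{cor}
\begin{proof}
Run the reconstruction algorithm on $\{x_1,\dots,x_t\}$, padded to $r$ points if necessary. Reject unless it returns a member of $\K$ within $L(t)$ queries. Then compare that member with $H$ on $O(1/\varepsilon)$ random $r$-subsets of the indices, and reject on a mismatch. Members of $\K$ always pass. If $H$ is $\varepsilon$-far, Theorem~\ref{thm:sample} gives $V_t\geq\theta\varepsilon/4$ with probability at least $5/6$. In that event each comparison finds a mismatch with probability at least $\theta\varepsilon/4$, whichever member was returned.
\end{proof}

\subsection{Classes without amalgamation}

\begin{thm}[Polynomial estimation]\label{thm:poly}
Let $\K$ be a hereditary class of bounded VC-dimension, and fix $r,k$. For $0<\alpha\leq1/2$, one can estimate $\dist(\Lambda)$ within $\alpha$, with probability at least $9/10$, using $\alpha^{-O(1)}$ non-adaptive queries. The estimate is zero whenever $\dist(\Lambda)=0$.
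\end{thm}

\begin{lem}[Few values suffice]\label{lem:compress}
Under these hypotheses, let $B\in\K$, $t\geq1/\alpha$ and $a\in(B^k)^t$. There is $a'\in(B^k)^t$ with at most $p=\alpha^{-O(1)}$ distinct entries such that
$\tp(a_{i_1},\dots,a_{i_r})=\tp(a'_{i_1},\dots,a'_{i_r})$
for all but an $O(\alpha)$ fraction of the tuples in $[t]^r$.
\end{lem}
\begin{proof}
Define a pseudometric on $[t]$ by
\[
\rho(i,i')=\Pr_{i_2,\dots,i_r}\bigl[\tp(a_i,a_{i_2},\dots,a_{i_r})\neq\tp(a_{i'},a_{i_2},\dots,a_{i_r})\bigr].
\]
Take a maximal set of indices with pairwise distances above $\alpha$, and let $u$ be its size. By a union bound, some $j=1+\lceil2\alpha^{-1}\ln u\rceil$ tuples $(i_2,\dots,i_r)$ separate all its pairs. Lemma~\ref{lem:types}(b) gives $u\leq(2rj)^d$, so $u=\alpha^{-O(1)}$. We can therefore partition $[t]$ into at most $u+1/\alpha$ parts, each of diameter at most $2\alpha$ and size at most $\lceil\alpha t\rceil$.

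Choose an independent uniform representative of each part, and let $a'_i$ be the value of the representative of the part containing $i$. To bound the error, draw $i_1,\dots,i_r$ uniformly, and draw each $i'_l$ independently and uniformly from the part of $i_l$. The pairs $(i_l,i'_l)$ are independent and have uniform marginals. Replacing the indices one at a time thus changes the type with probability at most $2r\alpha$. The $r$ parts are distinct except with probability $r^2\alpha$, and then the $i'_l$ have the same joint law as the representatives. The expected error is at most $(2r+r^2)\alpha$, and some choice of representatives does no worse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Sample $t$ variables and query all $r$-sets among them. Let $V_t^B$ be the sampled optimum over $B$. Put $V_t=\min_{B\in\K}V_t^B$ and $\omega=\theta\dist(\Lambda)$, and output $V_t/\theta$. By Lemma~\ref{lem:compress},
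\[
V_t\geq\min\{V_t^B:B\in\K,\ |B|\leq kp\}-O(\alpha).
\]
Up to isomorphism there are $\exp(\alpha^{-O(1)})$ such $B$, and each is $d$-tame with $d=O(\log(1/\alpha))$. Since $\dist_B(\Lambda)\geq\dist(\Lambda)$, Theorem~\ref{thm:sample} gives $\E V_t^B\geq\omega-O(d\ln^2t/\sqrt t)$.

Changing one sampled variable changes $V_t^B$ and $V_t$ by at most $r/t$. Each therefore deviates from its mean by more than $\alpha$ with probability at most $2\exp(-2\alpha^2t/r^2)$. Also $\E V_t\leq\omega$. For a sufficiently large $t=\alpha^{-O(1)}$, a union bound gives $|V_t-\omega|=O(\alpha)$ with probability at least $9/10$. Rescaling $\alpha$ completes the proof.
\end{proof}

\begin{cor}[Polynomial hereditary tester]\label{cor:AT}
Let $\K$ be a hereditary class of bounded VC-dimension, for instance one with $|\K_n|=2^{o(n^2)}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\K$ is blow-up-closed, then membership has a non-adaptive one-sided $\varepsilon$-tester with $\operatorname{poly}(1/\varepsilon)$ queries.
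\item In general, for all $n\geq n_0(\varepsilon)$, one can estimate $\dist(H,\K)$ within $\varepsilon$, with probability at least $2/3$, using $\operatorname{poly}(1/\varepsilon)$ non-adaptive queries.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:poly} and equality in \eqref{eq:lift}.

For (b), run the same estimator on $\Lambda_H$ over $\K^*$, which contains a one-point structure by the pigeonhole principle. By \eqref{eq:lift}, the estimate is at least $\dist(H,\K)-\varepsilon$ with probability at least $9/10$.

For the other direction, let $B\in\K$ be closest to $H$. Erd\H os~\cite{Erdos64} proved that, for fixed $s$ and $t$, a subset of $X^t$ containing no product of $t$ sets of size $s$ has $o(n^t)$ elements. If the embeddings into $B$ of a structure $F$ on $[t]$ contain such a product, then $B$ contains a blow-up of $F$ with fibers of size $s$. So each of the finitely many $F\notin\K^*$ on $[t]$ has $o(n^t)$ embeddings, uniformly in $B$. With probability $1-o(1)$, the sample therefore induces a member of $\K^*$ in $B$. Then $V_t$ is at most the fraction of sampled $r$-sets on which $B$ and $H$ differ. By bounded differences, this fraction is at most $\dist(H,\K)+\varepsilon/2$ with probability at least $9/10$. Finally, $\theta\to1$.
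\end{proof}

For example, order types of point sets in general position in a fixed dimension form a blow-up-closed class with $n^{O(n)}$ members~\cite{GP86}. Realizability of an arbitrary table of orientations is thus polynomially testable. Triangle-free graphs are blow-up-closed and are not polynomially testable with one-sided error~\cite{Alon02}, so in (a) the bound $2^{o(n^2)}$ cannot be replaced by $2^{O(n^2)}$.

\section{Lower Bounds and the Role of the Hypotheses}\label{sec:lb}

We hide each right-hand side of a linear system in one of $m$ places. With $O(m)$ groups of variables, every class can store $m$ unknowns. A class of unbounded VC-dimension can store $m^2$ unknowns, and the resulting systems have the same distance $\Omega(1/m)$.

\subsection{Hidden linear systems}

\begin{fact}[Gallager~\cite{Gallager63}; see also~\cite{BOT02}]\label{fact:ldpc}
There is $c>0$ such that, for every sufficiently large $N$, there are $2N$ linear forms $L_e$ in $N$ unknowns over $\mathbb F_2$ with the following properties. Each form uses at most three unknowns, each unknown occurs in at most six forms, and every collection of at most $cN$ forms is linearly independent.
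\end{fact}

In the \emph{planted} distribution, $b_e=L_e(\xi)$ for a uniform $\xi\in\mathbb F_2^N$. In the \emph{null} distribution, $b$ is uniform. In both, each $e$ has an independent uniform secret $\sigma_e\in[m]$. A \emph{probe} $(e,i)$ returns $b_e$ if $i=\sigma_e$, and nothing otherwise.

\begin{lem}[Cost of the secrets]\label{lem:hide}
For an algorithm with at most $cNm/40$ probes, the acceptance probabilities under the two distributions differ by at most $1/10$. Under the null distribution, with probability $1-o(1)$, every $\xi$ violates at least $N/10$ equations $L_e(\xi)=b_e$.
\end{lem}
\begin{proof}
We may assume that the algorithm is deterministic and repeats no probe. Let $\tau_e$ count its probes of the form $(e,i)$. Each of the first $m/2$ of these succeeds with conditional probability at most $2/m$, and $\Pr[\tau_e>m/2]\leq2\E\tau_e/m$. So the expected number of successes is at most $(4/m)\sum_e\E\tau_e\leq cN/10$. With probability at least $9/10$ there are at most $cN$ successes. By linear independence, each such transcript has the same probability under both distributions.

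The second claim fails with probability at most $2^N\cdot2^{-2N}\sum_{i\leq N/10}\binom{2N}i\leq2^{-0.4N}$.
\end{proof}

\paragraph{Schemes}
A \emph{scheme} is a collection of constraints on $O(m)$ \emph{light} nodes and $O(1)$ \emph{heavy} nodes. Each constraint is on $r$ distinct nodes, and each $r$-set carries $O(1)$ constraints. A constraint with $j$ light nodes has \emph{weight} $m^{-j}$. To obtain a system, replace the light nodes by equal groups of $\Theta(n/m)$ variables and the heavy nodes by groups of $\Theta(n)$ variables. Impose each constraint on all transversals of its groups, and leave the other $r$-sets unconstrained.

A satisfiable scheme gives a satisfiable system. Conversely, suppose that every assignment to the scheme violates weight at least $W$. Given an assignment to the system, choose a uniform representative of each group. A constraint then fails with probability equal to the violated fraction of its copies, and it has $\Theta(n^rm^{-j})$ copies. Hence the system has distance $\Omega(W)$. The arity can be raised by adding heavy nodes that occur in every constraint and are ignored by it.

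\subsection{The two sides of the dichotomy}

\begin{thm}[Lower bounds]\label{thm:lower}
Let $\K$ be a hereditary class.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $r\geq2$ and $k\geq4$, every $\varepsilon$-tester makes $\Omega(\varepsilon^{-2})$ queries.
\item If $\K$ has unbounded VC-dimension, then for some $k$ and all $r\geq3$, every $\varepsilon$-tester makes $\Omega(\varepsilon^{-3})$ queries.
\end{enumerate}
\end{thm}
\begin{proof}
In each part we turn $(b,\sigma)$ into a scheme with three properties. It is satisfiable in the planted case. If every $\xi$ violates at least $N/10$ equations, then every assignment violates weight $\Omega(1/m)$. Finally, a query can be answered with at most two probes. For a suitable $m=\Theta(1/\varepsilon)$, an $\varepsilon$-tester then distinguishes the two distributions, and Lemma~\ref{lem:hide} shows that it makes $\Omega(Nm)$ queries. All nodes below are light, and they include auxiliary nodes $p_1,\dots,p_m$ whose values are ignored.

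(a) Let $N=m$. A value $(a_0,a_1,a_2,a_3,\dots)$ stores three freely chosen bits, which record whether $a_i=a_0$ for $i=1,2,3$. Create a node for each unknown and each equation. Binary constraints require the node of $e$ to store copies of the unknowns of $L_e$. A constraint on $\{e,p_{\sigma_e}\}$ requires these copies to sum to $b_e$. Each violated equation forces a violated constraint at its node, so the violated weight is at least $(m/10)m^{-2}$. A query needs at most one probe.

(b) Let $N=m^2$, take $\ell$ and $\Phi$ from Definition~\ref{def:vc}, and put $k=19\ell$. Create $m$ row nodes and $m$ column nodes. View the value of row $u$ as $\ell$-tuples $a_u^1,\dots,a_u^{19}$, and the value of column $v$ as $\ell$-tuples $c_v^1,\dots,c_v^{19}$. The \emph{cell} $(u,v)$ stores $19$ bits, the $i$th recording whether $\tp(a_u^i,c_v^i)\in\Phi$. Every setting of all the bits is realized by an assignment, by Definition~\ref{def:vc} applied to a $19m\times19m$ matrix.

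Place one unknown and two equations in each cell. Reserve one bit for the unknown and three input bits for each equation. We must connect each input bit to its unknown, and we do so by the classical three-stage routing on a grid. For each occurrence of an unknown from row $u$ in an equation from row $u'$, put an edge $uu'$ in a bipartite multigraph on two copies of $[m]$. Its degrees are at most $6m$, so by K\H onig's theorem it has a proper edge coloring with $6m$ colors. Give six colors to each column. Route an occurrence whose color belongs to column $j$ along
\[
(u,v)\ \to\ (u,j)\ \to\ (u',j)\ \to\ (u',v'),
\]
using one new bit in each of the two middle cells. A cell is the second stop of at most six routes and the third stop of at most six. It therefore needs at most $1+6+12=19$ bits.

Require consecutive bits on each route to be equal. Their cells share a row or a column, so this constraint involves at most three nodes. If it involves only two, add $p_1$. For an equation $e$ in cell $(u,v)$, put a constraint on row $u$, column $v$ and $p_{\sigma_e}$, requiring the input bits used by $L_e$ to sum to $b_e$. Three nodes span at most two cells, so they carry $O(1)$ constraints.

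A solution of the equations extends to all the bits. Conversely, each equation violated by the stored unknowns forces a violation on one of its routes or in its own constraint. These constraints are distinct for distinct equations, so the violated weight is at least $(m^2/10)m^{-3}$. Only triples consisting of a row, a column and an auxiliary node depend on $(b,\sigma)$, and two probes answer such a query.
\end{proof}

\subsection{Lower bounds for quartets}

\begin{thm}[Quartet lower bounds]\label{thm:quartet-lb}
Every $\varepsilon$-tester for list quartet systems makes $\Omega(\varepsilon^{-2})$ queries. Moreover, there is $\eta>0$ such that, for arbitrarily small $\varepsilon$, every $(\varepsilon,(1+\eta)\varepsilon)$-tester for incomplete quartet systems makes $\Omega(\varepsilon^{-2})$ queries.
\end{thm}
\begin{proof}
Use three heavy nodes $A_0,A_1,A_2$. In a tree, delete the vertex where the paths between them meet, and give color $i$ to the leaves in the component of $A_i$. Every coloring of the light nodes arises from some tree. A leaf $x$ has color $0$ exactly when $xA_0\mid A_1A_2$ is displayed, and similarly for the other colors. Two leaves $x,y$ have the same color exactly when some $xy\mid A_iA_j$ is displayed. Thus one list of size one precolors a node, and three lists of size two express an edge of a properly $3$-colored graph.

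Let $N=m$. Create a light node for each unknown and a node $z_e$ for each equation. The standard reduction from satisfiability to $3$-coloring gives, for each $e$, a gadget of constant size with its own precolored nodes. A coloring of $z_e$ and the unknowns of $L_e$ extends properly to the gadget exactly when it uses only $0,1$ and satisfies $z_e=L_e$. Take these gadgets edge-disjoint. Add nodes $p_{i,0},p_{i,1}$ for $i\in[m]$, precolored by their second index, and join $z_e$ to $p_{\sigma_e,1-b_e}$.

The planted scheme is satisfiable. A tree that breaks a precoloring violates weight $1/m$. For any other tree, read color $2$ at an unknown as $0$. Each violated equation then gives a monochromatic edge in its gadget or at $z_e$, which costs weight $m^{-2}$. A query needs at most one probe, so Lemma~\ref{lem:hide} proves the first statement.

For the second, replace each list of size two in the system by one of its members, independently and uniformly. The fraction $\rho=\Theta(1/m)$ of such lists does not depend on $(b,\sigma)$. Suppose that a tree violates lists of size one on a fraction $u_1$ of all four-sets, and lists of size two on a fraction $u_2$. Its expected violated fraction after the replacement is $\rho/2+u_1+u_2/2$. By Hoeffding's inequality and a union bound over $n^{O(n)}$ trees, all trees are within $o(1)$ of their expectations with probability $1-o(1)$, as $n\to\infty$.

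The new distance is therefore $\rho/2+o(1)$ in the planted case, and at least $\rho/2+\Omega(1/m)$ in the null case, with high probability. Take $\varepsilon=(1+\eta)\rho/2$ with a sufficiently small constant $\eta$.
\end{proof}

\subsection{Amalgamation is needed for a uniform exponent}

\begin{prop}\label{prop:need}
For every $d\geq2$ there is a hereditary class of bounded VC-dimension over which systems of arity two and width one require $\Omega(\varepsilon^{-d/4})$ queries, for arbitrarily small $\varepsilon$.
\end{prop}
\begin{proof}
Take the bipartite graphs with marked sides and $2$-colored left vertices in which no two left vertices have $d$ common neighbors. They have $O(n^{3/2})$ edges, so Lemma~\ref{lem:types}(a) applies.

Let $p\geq2d$ be prime. Divide half of the variables evenly among the points of $\mathbb F_p^2$, and require variables of different points to take different values. Each remaining variable $x$ draws an independent uniform polynomial of degree less than $d$ and receives a color. For each variable $y$ whose point lies on the graph of that polynomial, a constraint on $\{x,y\}$ requires $f(x)$ to be a left vertex of that color adjacent to $f(y)$.

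If the color is a uniformly random function of the polynomial, the system is satisfiable. Suppose instead that the colors are independent and uniform. For large $n$, with high probability, all pairs of a polynomial and a color occur almost equally often. Fix an assignment. Choose a random polynomial, a random variable of each color for it, and a random variable for each of its $p$ points. Either one of the $2p$ adjacency constraints fails, or the point variables take fewer than $d$ values. In the latter case, at least a $1/(2d)$ fraction of their pairs are violated.

One of the two events has probability at least $1/2$. If it is the first, then an $\Omega(1/p)$ fraction of the $\Theta(n^2/p)$ adjacency constraints fail. If it is the second, then $\Omega(n^2)$ pairs fail, because two random points on a random polynomial form a uniform pair with distinct first coordinates. So the distance is $\Omega(p^{-2})$.

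The two distributions give identically distributed answers until two queried variables have the same polynomial. After $q$ queries, this has probability $O(q^2/p^d)$. Hence $q=\Omega(p^{d/2})$.
\end{proof}

\section{Concluding Remarks and Future Work}\label{sec:end}

Among amalgamation classes, bounded VC-dimension characterizes those whose constraint systems are all testable with $\widetilde O(\varepsilon^{-2})$ queries. Amalgamation enters the upper bound only through (T2). Theorem~\ref{thm:sample} therefore applies to any other structure for which (T1) and (T2) can be verified.

We do not know whether the exponent $3$ in Theorem~\ref{thm:main}(b) is attained, for example by the class of all graphs. For quartets, our lower bounds use either tolerance or lists of size two. For ordinary testing of incomplete systems, the exponent lies between $1$, by~\cite{Lin26}, and $2$, and its value remains open. We have not tried to optimize the logarithmic factors.

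\begin{thebibliography}{99}\small
\bibitem{Alon02} N. Alon, Testing subgraphs in large graphs, Random Structures Algorithms 21 (2002).
\bibitem{ADKK03} N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski, Random sampling and approximation of MAX-CSPs, J. Comput. System Sci. 67 (2003).
\bibitem{AFN07} N. Alon, E. Fischer, I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, SIAM J. Comput. 37 (2007).
\bibitem{AS03} N. Alon, A. Shapira, Testing satisfiability, J. Algorithms 47 (2003).
\bibitem{ASY14} N. Alon, S. Snir, R. Yuster, On the compatibility of quartet trees, SIAM J. Discrete Math. 28 (2014).
\bibitem{ACLM26} D. Arvanitakis, V. Chatziafratis, Y. Luo, K. Makarychev, Optimal phylogenetic reconstruction from sampled quartets, arXiv:2604.17461 (2026).
\bibitem{AustinTao10} T. Austin, T. Tao, Testability and repair of hereditary hypergraph properties, Random Structures Algorithms 36 (2010).
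\bibitem{BW26} X. Bei, W. Wu, The optimizer's windfall: bounding hindsight gain under random restrictions, arXiv:2611.03468 (2026).
\bibitem{BCCFM26} M. Bernasconi, M. Castiglioni, A. Celli, G. Farina, G. Malavolta, A subsampling theorem for constraint satisfaction problems with large arity, arXiv:2608.00203 (2026).
\bibitem{BS24} E. Blais, C. Seth, New graph and hypergraph container lemmas with applications in property testing, STOC 2024.
\bibitem{BJP17} M. Bodirsky, P. Jonsson, T. V. Pham, The complexity of phylogeny constraint satisfaction problems, ACM Trans. Comput. Log. 18 (2017).
\bibitem{BOT02} A. Bogdanov, K. Obata, L. Trevisan, A lower bound for testing 3-colorability in bounded-degree graphs, FOCS 2002.
\bibitem{BT04} A. Bogdanov, L. Trevisan, Lower bounds for testing bipartiteness in dense graphs, CCC 2004.
\bibitem{BLM13} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.
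\bibitem{CLR11} M.-S. Chang, C.-C. Lin, P. Rossmanith, A property tester for tree-likeness of quartet topologies, Theory Comput. Syst. 49 (2011).
\bibitem{Erdos64} P. Erd\H os, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964).
\bibitem{FR21} N. Fiat, D. Ron, On efficient distance approximation for graph properties, SODA 2021.
\bibitem{FPS16} J. Fox, J. Pach, A. Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, SIAM J. Comput. 45 (2016).
\bibitem{FPS19} J. Fox, J. Pach, A. Suk, Erd\H os--Hajnal conjecture for graphs with bounded VC-dimension, Discrete Comput. Geom. 61 (2019).
\bibitem{Gallager63} R. G. Gallager, Low-Density Parity-Check Codes, MIT Press, 1963.
\bibitem{GS17} L. Gishboliner, A. Shapira, Removal lemmas with polynomial bounds, STOC 2017.
\bibitem{GS25} L. Gishboliner, A. Shapira, Polynomial property testing, arXiv:2508.16878 (2025).
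\bibitem{GP86} J. E. Goodman, R. Pollack, Upper bounds for configurations and polytopes in $\mathbb R^d$, Discrete Comput. Geom. 1 (1986).
\bibitem{Hodges93} W. Hodges, Model Theory, Cambridge University Press, 1993.
\bibitem{Lin26} C.-C. Lin, Strong testability of full quartet consistency with polynomial query bounds, arXiv:2608.00987 (2026).
\bibitem{MS08} C. Mathieu, W. Schudy, Yet another algorithm for dense max cut: go greedy, SODA 2008.
\bibitem{Sauer72} N. Sauer, On the density of families of sets, J. Combin. Theory Ser. A 13 (1972).
\bibitem{Sohler12} C. Sohler, Almost optimal canonical property testers for satisfiability, FOCS 2012.
\bibitem{Steel92} M. Steel, The complexity of reconstructing trees from qualitative characters and subtrees, J. Classification 9 (1992).
\end{thebibliography}

\end{document}
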